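\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Genus}{\operatorname{Genus}}
\newcommand{\Prob}{\operatorname{Prob}}

\title{\bf A sharp local laminarity criterion in all dimensions, and its converse for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an analytic set, singular or not, the points which are not the centre of a graph of radius $r$ have volume at most a constant times $r^2$ times the curvature. We deduce that limits of analytic sets whose curvature is controlled by the volume are woven, with the optimal mass defect $O(r^2)$, and come from a measure on germs which is invariant under analytic continuation. In dimension one we prove the converse. This characterizes the local limits of curves whose genus is controlled by the area.
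\end{abstract}

Keywords: currents, laminarity, curvature.

Classification: 32U40, 32C30.

\section*{Introduction}

Let $M_n$ be analytic subsets of pure dimension $s$ of the unit ball $B$ of $\Cc^l$, with $1\le s<l$. How much of their analytic structure survives in the limit? If the volumes are bounded, the cluster values are analytic by Bishop's theorem \cite{Bi}. Otherwise one considers the limits of the currents $[M_n]/\Vol(M_n)$. One hopes that they are \emph{woven} \cite{Di}, that is, averages of pieces of submanifolds, or even \emph{laminar} \cite{BLS}, which means that the pieces do not cross. This fails in general, and De Th\'elin found a local condition under which it holds. For smooth $M$, let $\widetilde M$ be the set of pairs $(x,\mathcal D)$, where $x\in M$ and $\mathcal D$ is an $(l-s)$-plane through $x$ which is not transverse to $T_xM$.

\begin{theorem*}[De Th\'elin \cite{dT2}]
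Suppose that the $M_n$ are smooth and that $\Vol(\widetilde{M_n})=O(\Vol(M_n))$. Then every limit $T$ of $[M_n]/\Vol(M_n)$ is woven, and it is laminar if $s=l-1$.
\end{theorem*}

For smooth curves in $\Cc^2$ he had obtained the same conclusion in \cite{dT1}, assuming that the genus is $O(\Area(M_n))$.

Applications need a quantitative form of this conclusion. A current is \emph{strongly approximable} if, in a subdivision by cubes of side $r$, the pieces without boundary in the cubes account for all its mass except $O(r^2)$. This is the hypothesis of Dujardin's geometric intersection theory (see \cite{Du2} and \cite[\S1]{Du5}). The estimate is known in global situations, such as curves in a projective surface \cite{Du1,DDG} or images of $\Pp^s$ \cite{Di,Du4}. The local arguments of \cite{dT1,dT2} do not give it. In \cite[Remark 2.6]{Du3}, Dujardin leaves open whether it holds in De Th\'elin's setting, and he asks for a local version of his theorem on the analytic continuation of the discs.

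\medskip

Our first aim is to prove the estimate and a continuation property locally, in all dimensions and without smoothness. Our second aim is to decide, for curves, exactly which currents occur as limits.

Let $M$ be an analytic subset of pure dimension $s$ of an open set $\Omega\subset\Cc^l$, and let $\nu:\widehat M\to M$ be its normalization. In local coordinates on the regular part of $\widehat M$, put $W=\partial_1\nu\wedge\dots\wedge\partial_s\nu$. The \emph{curvature} of $M$ is the positive measure
$$\kappa_M=\nu_*\big(dd^c\log|W|\wedge\nu^*\omega^{s-1}\big),$$
where $\omega$ is the standard K\"ahler form and $dd^c=\frac i\pi\partial\bar\partial$. For smooth $M\subset B$, the volume of $\widetilde M$ is comparable to $\Vol(M)+\kappa_M(B)$ (Lemma \ref{compare}).

As in \cite{Du5}, the \emph{size} $\rho$ of a germ of submanifold is the supremum of the $r$ such that the germ extends to a graph of slope at most $1$ over the ball of radius $r$ in its tangent plane. We write $\rho_M(x)$ for the size of the germ of $M$ at a regular point, and $E_t$ for the closed $t$-neighbourhood of a set $E$.

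\begin{theorem}\label{main}
There is a constant $C=C(l)$ such that, for every $M$ as above, every compact set $E$ and every $r>0$ with $E_{Cr}\subset\Omega$,
$$\Vol\{x\in M_{\rm reg}\cap E:\ \rho_M(x)<r\}\le Cr^2\,\kappa_M(E_{Cr}).$$
\end{theorem}

To describe the limits, we call \emph{weave} a measure $\mu$ on the space of germs of $s$-dimensional submanifolds which is invariant under analytic continuation (Definition \ref{weave}). It defines a current $T_\mu$. Let $A$ denote the second fundamental form of a germ, and $\G_E$ the set of germs based in $E$. The weave is of \emph{finite type} if, for every compact $E\subset\Omega$,
\begin{equation}\label{type}
\int_{\G_E}|A|^2\,d\mu<\infty\qquad\text{and}\qquad\mu\big(\G_E\cap\{\rho<r\}\big)=O(r^2).
\end{equation}

\begin{theorem}\label{crit}
Let $M_n$ be analytic subsets of pure dimension $s$ of $\Omega$, and let $\lambda_n>0$. Suppose that $\lambda_n[M_n]\to T$ and that $\lambda_n\kappa_{M_n}$ converges to a locally finite measure $\kappa$.
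\begin{enumerate}
\item[(a)] $T=T_\mu$ for a weave $\mu$ of finite type.
\item[(b)] $T$ is woven. Moreover there is $C=C(l)$ such that every open set $Q$ of diameter at most $r$ with $Q_{Cr}\subset\Omega$ carries a uniformly woven current $T_Q\le T$, made of closed submanifolds of $Q$, with
$$\|T-T_Q\|(Q)\le Cr^2\,\kappa(Q_{Cr}).$$
\item[(c)] If the $M_n$ are smooth hypersurfaces, then the $T_Q$ are uniformly laminar and $T$ is laminar.
\end{enumerate}
\end{theorem}

After extraction, this applies with $\lambda_n=1/\Vol(M_n)$ under the hypothesis of \cite{dT2}, and also under that of \cite{dT1} (Lemma \ref{genus}). Summing (b) over the cubes of any subdivision shows that $T$ is strongly approximable on compact sets, which answers Dujardin's question. Part (a) is a local counterpart of his continuation theorem: the weight of a family of graphs is constant along the graphs, as far as they extend (Lemma \ref{box}).

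For curves, nothing more than (a) can be said about the limit. Below, $B_R$ is the ball of radius $R$ centred at $0$, and the genus of a curve is the sum of the genera of the components of its normalization.

\begin{theorem}\label{conv}
For a positive current $T$ of bidimension $(1,1)$ in $B$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $R<1$, $T|_{B_R}$ is a limit of currents $\lambda_n[M_n]$, where the $M_n$ are analytic curves of $B_R$ and $\lambda_n(\Area(M_n)+\Genus(M_n))$ is bounded.
\item[(ii)] The same holds with $\kappa_{M_n}(B_R)$ in place of the genus.
\item[(iii)] For every $R<1$, $T|_{B_R}$ is the current of a weave of finite type in $B_R$.
\end{enumerate}
The curves can then be taken smooth if $l\ge3$, and with only ordinary double points if $l=2$.
\end{theorem}

The exponent $2$ is optimal in all dimensions, and neither condition in \eqref{type} can be removed from Theorem \ref{conv}. In particular, strong approximability alone does not characterize the limits. Singular points cannot be avoided when $l=2$, since $\omega$ satisfies (iii) and is not laminar. We do not know whether the converse of Theorem \ref{crit}(a) holds for $s\ge2$.

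\medskip

The text is organized as follows. Section \ref{prel} contains the definitions. Section \ref{curves} proves Theorem \ref{main} for curves; the covering theory of Ahlfors used in \cite{dT1,dT2} is replaced there by an argument in the intrinsic metric. Section \ref{general} treats all dimensions and proves Theorem \ref{crit}. Section \ref{converse} proves the converse, and Section \ref{examples} gives the examples.

\section{Preliminaries}\label{prel}

In Sections \ref{prel} to \ref{general}, $c$ and $C$ denote positive constants which depend only on $l$ and on the indicated parameters. The trace measure of a positive current $T$ is $\|T\|$.

\begin{definition}
A positive current of bidimension $(s,s)$ is uniformly woven if it is locally an integral $\int[\Gamma]\,d\sigma(\Gamma)$ of analytic subsets of dimension $s$ and bounded volume. It is uniformly laminar if moreover two of these sets meet only along common open pieces. It is woven (resp. laminar) in $\Omega$ if it is the increasing limit of currents which are uniformly woven (resp. uniformly laminar) in open sets $\Omega_k\subset\Omega$ whose boundaries carry none of its mass.
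\end{definition}

\subsection{Germs and weaves}

Let $\G$ be the set of germs $\xi$ of $s$-dimensional complex submanifolds of $\Cc^l$, and $x(\xi)$ the base point. We give $\G$ the separable metrizable topology of convergence of all jets. By Montel's theorem, $\G_E\cap\{\rho\ge r\}$ is compact when $E$ is. So $\rho$ is upper semicontinuous and $\G_\Omega$ is $\sigma$-compact. For $r\le\rho(\xi)$, we denote by $\Gamma(\xi,r)$ the graph of radius $r$ which extends $\xi$.

The letter $\pi$ will denote an orthogonal projection onto an $s$-plane, and $J_\pi(\xi)\in[0,1]$ its real Jacobian on the tangent plane of $\xi$. A \emph{$\pi$-graph} is the graph $\Gamma_g$ of a holomorphic map $g$ from an open subset of this plane to $\ker\pi$.

\begin{lemma}\label{graphs}
(a) If $\xi$ is the germ above $z$ of a $\pi$-graph $\Gamma_g$ over $B(z,r)$, with $|g-g(z)|\le\Lambda r$, then $\rho(\xi)\ge c(\Lambda)r$.

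(b) If $\rho(\xi)\ge r$ and $J_\pi(\xi)\ge\delta$, then $\xi$ extends to a $\pi$-graph of slope at most $C(\delta)$ over $B(\pi(x(\xi)),c(\delta)r)$. This graph depends continuously on such $\xi$.

(c) There is $a=a(l)\in(0,1/2)$ with the following property. If $\xi,\xi'$ are germs of one submanifold, joined in it by a path of length at most $ar$, and if $\rho(\xi)\ge r$, then $\rho(\xi')\ge ar$.
\end{lemma}

\begin{proof}
Scale so that $r=1$. The Cauchy estimates bound the first two derivatives of the given graph on the half ball. Its projection to the new base has a differential at the centre whose inverse is bounded in terms of $\Lambda$ or $\delta$. The inverse function theorem and Montel's theorem give (a) and (b). In (c), the path stays in $\Gamma(\xi,1/2)$ by the identity theorem, and (a) applies.
\end{proof}

Fix $\pi$ and a vector $v$ of its image. Let $\xi$ be the germ of a $\pi$-graph above $z$. If it continues analytically, as a $\pi$-graph in $\Omega$, along the segment $[z,z+v]$, we call $\tau_v\xi$ the final germ. For $k\ge1$, consider the $\xi$ whose continuation exists with slope at most $k$ on the open $1/k$-neighbourhood of the segment, and stays above the segment in the $k$-th set of a compact exhaustion of $\Omega$. They form a compact set $F_k$ on which $\tau_v$ is continuous, and the domain of $\tau_v$ is $\bigcup F_k$. The inverse of $\tau_v$ is $\tau_{-v}$.

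\begin{definition}\label{weave}
A weave in $\Omega$ is a Borel measure $\mu$ on $\G_\Omega$, finite on $\G_E$ for compact $E$, such that for all $\pi$ and $v$ the measure $m_\pi=J_\pi\,\mu$ satisfies $m_\pi(\tau_vS)=m_\pi(S)$ for all Borel subsets $S$ of the domain of $\tau_v$.
\end{definition}

For any measure $\mu$ on germs, set $\langle T_\mu,\alpha\rangle=\int\alpha(\xi)\,d\mu(\xi)$, where $\alpha(\xi)$ is the value of the $2s$-form $\alpha$ on the unit tangent multivector of $\xi$. Thus $\|T_\mu\|=x_*\mu$. Weaves are close in spirit to the marked currents of \cite{DDG}, and we shall take their limits in the manner of Benjamini and Schramm \cite{BS}.

If $M$ is analytic in $\Omega$, its volume defines a measure $\mu_M$ on the germs of $M_{\rm reg}$, and $T_{\mu_M}=[M]$. This measure is a weave. Indeed, $J_\pi\mu_M$ is obtained by counting germs above $z$ and integrating in $z$, the continuation of a germ of $M$ stays in $M$, and $\pi(M_{\rm sing})$ has measure zero.

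Let $\Delta$ be a convex open set and $\F$ a compact family of holomorphic maps on $\Delta$ whose $\pi$-graphs lie in a compact subset of $\Omega$. The germs of these graphs form a \emph{box} $\Bx\simeq\Delta\times\F$. Countably many boxes cover $\G_\Omega$.

\begin{lemma}\label{box}
If $\mu$ is a weave, there is a finite measure $\sigma$ on $\F$ such that $m_\pi|_\Bx=\mathrm{Leb}\otimes\sigma$. Hence $T_{\mu|_\Bx}=\int_\F[\Gamma_g]\,d\sigma(g)$.
\end{lemma}

\begin{proof}
For Borel $\F'\subset\F$, the finite measure $S\mapsto m_\pi(S\times\F')$ is invariant under translations within $\Delta$. So it is a multiple $\sigma(\F')$ of Lebesgue measure.
\end{proof}

\subsection{The curvature}

Writing $M$ as a graph over its tangent plane shows that $\kappa_M=c|A|^2dV$ on $M_{\rm reg}$, where $dV$ is the volume measure. The rest of $\kappa_M$ comes from the divisor along which $W$ vanishes.

Let $\ell_1,\dots,\ell_s$ be independent, uniformly distributed unit linear forms. Let $\Ram_\ell$ be the divisor of $\langle\ell_1\wedge\dots\wedge\ell_s,W\rangle$ on $\widehat M_{\rm reg}$. By unitary invariance, the mean of $\log|\langle\ell_1\wedge\dots\wedge\ell_s,W\rangle|$ is $\log|W|$ plus a constant. The Poincar\'e--Lelong formula then gives the Crofton formula
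\begin{equation}\label{crofton}
\kappa_M=\Ee\ \nu_*\big([\Ram_\ell]\wedge\nu^*\omega^{s-1}\big).
\end{equation}

\begin{lemma}\label{compare}
If $M\subset B$ is smooth, then $\Vol(\widetilde M)$ is comparable to $\Vol(M)+\kappa_M(B)$.
\end{lemma}

\begin{proof}
Let $G$ be the Grassmannian of linear $(l-s)$-planes, $k$ its dimension and $\omega_G$ its invariant K\"ahler form. The embedding $(x,N)\mapsto(x,x+N)$ is bi-Lipschitz on $\overline B\times G$. It identifies $\widetilde M$ with the reduced hypersurface $I=\{W\wedge N=0\}$ of $M\times G$. The volume of $I$ is a positive combination of $\int_I\omega^s\wedge\omega_G^{k-1}$ and $\int_I\omega^{s-1}\wedge\omega_G^k$. Integrating along the fibres over $M$, the first is a constant multiple of $\Vol(M)$. Integrating along the fibres over $G$ and using \eqref{crofton}, the second is a constant multiple of $\kappa_M(B)$.
\end{proof}

\section{The case of a curve in $\Cc^l$}\label{curves}

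In this section $f:\Sigma\to\Omega$ is a proper holomorphic map with finite fibres, defined on a Riemann surface which need not be connected. We give $\Sigma$ the induced metric, of Gauss curvature $K\le0$. The measure $dd^c\log|f'|$ is the sum of $|K|\,dV/2\pi$ and of the divisor of $f'$, and we call $\kappa_f$ its image by $f$. Off the branch points, $\rho(p)$ is the size of the image germ.

We first prove the following statement, for immersions and then in general. We then bound the curvature by the genus.

\begin{proposition}\label{curve}
If $E$ is compact and $E_{Cr}\subset\Omega$, then
$$\Area\{p\in f^{-1}(E):\rho(p)<r\}\le Cr^2\kappa_f(E_{Cr}).$$
\end{proposition}

\subsection{From the curvature to the size}

Assume that $f$ is an immersion, and let $D(p,t)$ be the intrinsic ball of radius $t$. The first lemma is the estimate of Choi and Schoen \cite{CS} in intrinsic form. The second is a variant of Fiala's inequality \cite{Fi}.

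\begin{lemma}\label{eps}
There is $\epsilon_0=\epsilon_0(l)>0$ such that, if $D(p,t)\Subset\Sigma$ and $\int_{D(p,t)}|K|<\epsilon_0$, then $\rho(p)\ge ct$.
\end{lemma}

\begin{proof}
Recall that a relatively compact ball $D(q,u)$ on which $|A|\le2/u$ contains a graph of slope at most $1$ over the tangent disc of radius $cu$. Let $q$ maximize $(t-d(p,q))|A|(q)$ on the closed ball; we may assume that the maximum is positive. Put $b=|A|(q)$ and $u=(t-d(p,q))/2$. Then $|A|\le2b$ on $D(q,u)$.

If $bu\ge1$, then $D(q,1/b)$ contains the graph of a map $g$ on a disc of radius $c/b$, with $|g'|\le1$ and $|g''(0)|\ge cb$. On this graph $|K|\,dV$ is comparable to $|g''|^2$ times Lebesgue measure. The mean value inequality gives $\int_{D(p,t)}|K|\ge c$, which is excluded if $\epsilon_0$ is small. So $bu<1$, and $|A|\le4/t$ on $D(p,t/2)$.
\end{proof}

\begin{lemma}\label{fiala}
Let $S\subset\Sigma$ be finite and suppose that $U=\{d(\cdot,S)<t\}\Subset\Sigma$. Then
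$$\Area(U)\le\frac{t^2}2\Big(2\pi\,\#S+\int_U|K|\Big).$$
\end{lemma}

\begin{proof}
Follow each geodesic issued from a point of $S$ up to the last time $t'\le t$ at which it realizes the distance to $S$. These open segments are disjoint and cover almost all of $U$. Along one of them, the Jacobian $j$ of polar coordinates satisfies $j''=|K|j$, $j(0)=0$ and $j'(0)=1$. So $j(u)\le u(1+\int_0^{t'}|K|j)$, and
$$\int_0^{t'}j\le\frac{t^2}2\Big(1+\int_0^{t'}|K|j\Big).$$
Integrate over the directions and sum over $S$.
\end{proof}

We now prove Proposition \ref{curve} for immersions. Put $t=r/c$, with $c$ as in Lemma \ref{eps}, and assume $E_{2t}\subset\Omega$. By properness, the balls of radius $2t$ centred in $f^{-1}(E)$ are relatively compact. Take a maximal $2t$-separated subset $S$ of $f^{-1}(E)\cap\{\rho<r\}$. The balls $D(p,t)$, $p\in S$, are disjoint, and each has total curvature at least $\epsilon_0$. Hence $\#S\le C\kappa_f(E_t)$. The set to be measured lies in $\{d(\cdot,S)<2t\}$, whose area is at most $Ct^2\kappa_f(E_{2t})$ by Lemma \ref{fiala}.

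\subsection{Branch points}

In general $\Sigma$ has no compact component, so it carries a holomorphic function $h$ with a simple zero at each branch point. The maps $f_\epsilon=(f,\epsilon h)$ are proper immersions into $\Omega\times\Cc$, and their area elements dominate that of $f$. By the previous case,
$$\Area\{p\in f^{-1}(E):\rho_{f_\epsilon}(p)<r\}\le Cr^2\int_{f^{-1}(E_{Cr})}dd^c\log|f_\epsilon'|.$$
As $\epsilon\to0$, the potentials decrease to $\log|f'|$. Since $f^{-1}(E_{Cr})$ is compact, the upper limit of the right side is at most $Cr^2\kappa_f(E_{Cr})$. By upper semicontinuity, $\rho_f(p)<r$ implies $\rho_{f_\epsilon}(p)<r$ for small $\epsilon$. Fatou's lemma ends the proof of Proposition \ref{curve}.

\subsection{From the genus to the curvature}

De Th\'elin bounds the genus by the area and the curvature \cite[Proposition 2]{dT2}. We need the opposite bound. It is Ilmanen's local Gauss--Bonnet estimate \cite{Il}, here with branch points.

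\begin{lemma}\label{genus}
If $\Omega=B$ and $R<1$, then $\kappa_f(B_R)\le C(R)\big(\Area(\Sigma)+\Genus(\Sigma)\big)$.
\end{lemma}

\begin{proof}
Put $R'=(1+R)/2$ and $\phi=(R'^2-|f|^2)_+^2$, and regard $\kappa_f$ as a measure on $\Sigma$. For almost every $t>0$, the level $\{\phi=t\}$ is a union of $b$ smooth closed curves which avoid the branch points. Their curvature $k$ in $\Cc^l$ satisfies $|k|\le|\nabla^2\phi|/|\nabla\phi|+|A|$, and $2\pi b\le\int|k|$ by Fenchel's theorem. The Gauss--Bonnet formula with cone points gives
$$2\pi\kappa_f\{\phi>t\}\le\int_{\phi=t}|k|+2\pi b+4\pi\Genus(\Sigma)\le2\int_{\phi=t}|k|+4\pi\Genus(\Sigma).$$
Integrate over $t\in(0,1)$ with the coarea formula. As $|\nabla\phi|\le C\sqrt\phi$ and $|\nabla^2\phi|\le C(1+|A|\sqrt\phi)$, we obtain
$$\int\phi\,d\kappa_f\le C\big(\Genus(\Sigma)+\Area(\Sigma)\big)+C\Big(\Area(\Sigma)\int\phi\,d\kappa_f\Big)^{1/2}.$$
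The left side is finite, and the lemma follows.
\end{proof}

\section{The general case}\label{general}

To pass from curves to dimension $s\ge2$, we follow the scheme of \cite{Di,dT2}. We slice by planes of dimension $l-s+1$, find discs in the slices, and assemble them by the theorem of Sibony and Wong. Applying that theorem to one germ at a time preserves the exponent $2$. We then pass to the limit.

\subsection{Slicing by planes of dimension $l-s+1$}

With the notation of \eqref{crofton}, put $P=(\ell_1,\dots,\ell_{s-1})$. The singular set of $\widehat M$ has dimension at most $s-2$. So, by Sard's theorem, for almost every $y\in\Cc^{s-1}$ the set $\Sigma_y=(P\circ\nu)^{-1}(y)$ is a regular level contained in $\widehat M_{\rm reg}$. The restriction $f_y$ of $\nu$ to $\Sigma_y$ is a map as in Section \ref{curves}.

The divisor of $d(\ell_s\circ f_y)$ is the restriction of $\Ram_\ell$ to $\Sigma_y$. Hence $\kappa_{f_y}(E)$ is the mean over $\ell_s$ of the number of points of $\Ram_\ell\cap\Sigma_y$ above $E$, with multiplicities. By the area formula, the integral of this number in $y$ is at most $C\int_{\Ram_\ell\cap\nu^{-1}(E)}\nu^*\omega^{s-1}$. So \eqref{crofton} gives, for every compact $E\subset\Omega$,
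\begin{equation}\label{slice}
\Ee\int\kappa_{f_y}(E)\,dy\le C\kappa_M(E).
\end{equation}

For $x\in M_{\rm reg}$, let $j_P(x)$ be the coarea factor of $P$ on $T_xM$. It is almost surely positive, and its law does not depend on $x$. Let $\rho_P(x)$ be the size of the germ at $x$ of the curve $M\cap(x+\ker P)$. The coarea formula, Proposition \ref{curve} and \eqref{slice} give
\begin{equation}\label{mean}
\int_{M\cap E}\Ee\big(j_P(x)\,\mathbf 1_{\rho_P(x)<r}\big)\,dV(x)\le Cr^2\kappa_M(E_{Cr}).
\end{equation}

\subsection{Construction of the graphs}

We use the following result, in the form given in \cite[Lemme 3.7]{Di}.

\begin{theorem*}[Sibony--Wong \cite{SW}]
Let $g$ be a germ of holomorphic map at $0\in\Cc^s$, with $g(0)=0$. Suppose that, for a set of lines through $0$ of probability at least $1/2$, the restriction of $g$ extends holomorphically to the disc of radius $r$, with $|g|\le\Lambda$. Then $g$ extends holomorphically to the ball of radius $c(s)r$, with $|g|\le\Lambda$.
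\end{theorem*}

Fix $x\in M_{\rm reg}$ and take it as the origin. The plane $\ker P$ has the same law as $\ker\pi\oplus L$, where $\pi$ is a uniformly distributed projection and $L$ is a uniformly distributed line in its image. Let $2c_0>0$ be the probability that $J_\pi\ge1/2$ at $x$; it does not depend on $x$.

Suppose that $\Prob(\rho_P(x)<r)<c_0$. Then there is $\pi$ with $J_\pi\ge1/2$ for which at least half of the lines $L$ give a slice of size at least $r$. Write the germ of $M$ as a $\pi$-graph $\Gamma_g$. Then $\|dg(0)\|\le1$, and the slice is the graph of $g|_L$. By Lemma \ref{graphs}(b) for curves, on each of these lines $g$ extends to the disc of radius $cr$, with $|g|\le Cr$. The theorem above and Lemma \ref{graphs}(a) give $\rho_M(x)\ge c_1r$.

So $\rho_M(x)<c_1r$ implies $\Prob(\rho_P(x)<r)\ge c_0$. Choose $c_2>0$ with $\Prob(j_P(x)<c_2)\le c_0/2$. At such a point $x$, the integrand of \eqref{mean} is at least $c_0c_2/2$. This proves Theorem \ref{main}. \qed

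\subsection{Proof of the criterion}

We prove Theorem \ref{crit}, for any $s\ge1$. We construct the limit measure, show that it is a weave, and deduce the structure of $T$.

\subsubsection{The limit measure}

Put $\mu_n=\lambda_n\mu_{M_n}$. Above each compact subset of $\Omega$ these measures have bounded mass, and they are tight by Theorem \ref{main}. By Prokhorov's theorem, a subsequence converges to a measure $\mu$, against bounded continuous functions supported above compact sets. Then $T=T_\mu$. Since $|A|^2$ is continuous and nonnegative, we also have $x_*(|A|^2\mu)\le C\kappa$.

After a further extraction, for each rational $r>0$ the set of germs of $(M_n)_{\rm reg}$ of size at least $r$ converges in the sense of Kuratowski to a closed subset $Z_r$ of $\G_\Omega\cap\{\rho\ge r\}$. Let $U\Subset\Omega$ be open, with $U_{Cr}\subset\Omega$. A compact subset of $\G_U\setminus Z_r$ has a neighbourhood which contains no such germ of $M_n$ for large $n$. By Theorem \ref{main},
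\begin{equation}\label{Zr}
\mu(\G_U\setminus Z_r)\le\liminf\mu_n(\G_U\cap\{\rho<r\})\le Cr^2\kappa(U_{Cr}).
\end{equation}
In particular $\mu$ satisfies \eqref{type}.

\subsubsection{Invariance under analytic continuation}

A limit germ may continue much further than the germs which approximate it. As in \cite{Du3}, we deal with this by adding up small losses along a path.

Fix $\pi$ and $v\neq0$, and write $m=J_\pi\mu$, $m_n=J_\pi\mu_n$. Let $S$ be a compact subset of one of the sets $F_k$. The germs $\tau_{tv}\xi$, for $\xi\in S$ and $0\le t\le1$, have sizes bounded below. They lie in an open set $O=\G_U\cap\{J_\pi>\delta\}$, with $U\Subset\Omega$ and $\delta>0$. Take a large integer $N$, and put $w=v/N$ and $r=2|w|/c(\delta)$. By Lemma \ref{graphs}(b), $\tau_w$ is defined and continuous on the compact set
$$Y=\G_{\overline U}\cap\{J_\pi\ge\delta,\ \rho\ge r\}.$$
By Theorem \ref{main}, $m_n(O\setminus Y)\le C'N^{-2}$, with $C'$ independent of $n$ and $N$.

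Let $S'\subset O\cap Y$ be compact, and let $V\subset O$ be a closed neighbourhood of $S'$. As $\mu_n$ is a weave and $\tau_w(V\cap Y)$ is compact,
$$m(S')\le\liminf m_n(V)\le\limsup m_n(\tau_w(V\cap Y))+\frac{C'}{N^2}\le m(\tau_w(V\cap Y))+\frac{C'}{N^2}.$$
Shrinking $V$ gives $m(S')\le m(\tau_wS')+C'N^{-2}$. Apply this to $S'=\tau_{jw}S$ for $0\le j<N$. We get $m(S)\le m(\tau_vS)+C'/N$, hence $m(S)\le m(\tau_vS)$. By inner regularity this holds for all Borel subsets of the domain of $\tau_v$. Changing $v$ into $-v$ gives equality, and (a) is proved.

\subsubsection{The woven structure of the limit}

Fix finitely many projections $\pi_i$ such that $\max_iJ_{\pi_i}\ge1/2$ everywhere. Let $Q$ be as in (b), let $q\in Q$, and put $\Delta_i=B(\pi_i(q),2r)$. Choose a rational $r'\in[C_0r,2C_0r]$, with $C_0=C_0(l)$ large. By Lemma \ref{graphs}(b), the germs of the compact set $Z_{r'}\cap\G_{\overline Q}\cap\{J_{\pi_i}\ge1/2\}$ extend to a compact family of $\pi_i$-graphs of bounded slope over $\Delta_i$. These graphs lie in $Q_{Cr}$, and their traces on $Q$ are closed in $Q$. Let $\Bx_i$ be the corresponding box, and let $T_Q$ be the current of the restriction of $\mu$ to $\G_Q\cap\bigcup\Bx_i$. Then $T_Q\le T$, and \eqref{Zr} gives the estimate in (b).

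Two closed connected submanifolds of $Q$ with a common germ are equal. So, on each graph $\Gamma$ of $\Bx_i$, the set $\G_Q\cap\Bx_i\setminus\bigcup_{j<i}\Bx_j$ is a union of components of $\Gamma\cap Q$. By Lemma \ref{box}, $T_Q$ is an integral of closed submanifolds of $Q$ of bounded volume.

Now take nested dyadic subdivisions whose walls carry no mass of $T$. Let $\Omega_k$ be the union of the open cubes of generation $k$ to which (b) applies. In each of them, repeat the construction with its own boxes together with those of its ancestors to which (b) applies. The resulting currents are uniformly woven in $\Omega_k$ and increase to $T$. This proves (b).

Suppose finally that the $M_n$ are smooth hypersurfaces. Every graph that we have used is a limit, along the whole extracted sequence, of graphs contained in $M_n$. If two of them meet at a point, write them and their approximants near this point as graphs over one ball of a common hyperplane. The approximants are equal or disjoint, because $M_n$ is smooth. By Hurwitz's theorem the two limits agree near the point. This proves (c). \qed

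\section{The converse for curves}\label{converse}

In Theorem \ref{conv}, (i) implies (ii) by Lemma \ref{genus} applied in a larger ball, and (ii) implies (iii) by Theorem \ref{crit}. It remains to show that (iii) implies (i). After a dilation we may assume that $T=T_\mu$, where $\mu$ is a weave of finite type in $B$. We fix $R<R_1<R_2<R_3<1$. Constants may now depend on $\mu$ and on these radii, and all integrals on germs are taken over $\G_{B_{R_3}}$.

The proof has three steps. We cut off the germs which are small or nearly vertical, keeping the topology under control. From what remains we build holomorphic curves with boundary, whose boundary has small capacity. We then push this boundary out of the ball, on a finite covering.

\subsection{Two cut-off functions}

Functions on $\G$ are differentiated along submanifolds. We write $\nabla$ for derivatives in the induced metric and $D$ for derivatives in the coordinate $z=\pi(x)$. Call a Borel function \emph{regular} if it is smooth along submanifolds, and its $z$-derivatives of each order are bounded wherever $\rho$ and $J_\pi$ are bounded below.

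\begin{lemma}\label{cut}
There is $C_1$ with the following property. For every $\epsilon>0$ there are a projection $\pi$, a compact set $Y\subset\G_{B_{R_3}}$ on which $\rho$ and $J_\pi$ are bounded below, and regular functions $\phi,\psi$ with values in $[0,1]$, such that $\phi=0$ outside $Y$, $\psi=1$ on $\G_{B_{R_2}}\cap\{\phi<1\}$, and
$$\int|D^2\phi|\,dm_\pi\le C_1,\qquad\int(\psi^2+|\nabla\psi|^2)\,d\mu\le\epsilon.$$
\end{lemma}

\begin{proof}
Let $a$ be as in Lemma \ref{graphs}(c). Take a smooth function $b\ge0$, equal to $1$ near $0$ and supported in $[0,1/2)$. If $\rho(\xi)\ge r$, let $\phi_r(\xi)$ be the mean of $\mathbf 1_{\rho\ge r/a^2}$ on $\Gamma(\xi,r)$ for the weight $b(|x-x(\xi)|/ar)\,dV$. Otherwise let $\phi_r(\xi)=0$. By Lemma \ref{graphs}(c), $\phi_r=0$ on $\{\rho<r/a\}$ and $\phi_r=1$ on $\{\rho\ge r/a^3\}$. The same lemma shows that each point of a submanifold has a neighbourhood on which either $\rho\ge r$ or $\rho<r/a$. So $\phi_r$ is smooth along submanifolds. We have $|\nabla^j\phi_r|\le C_jr^{-j}$, and these derivatives vanish where $\rho\ge r/a^4$. The second condition in \eqref{type} gives
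\begin{equation}\label{phir}
\int\big(|\nabla\phi_r|^2+|\nabla^2\phi_r|\big)\,d\mu\le C.
\end{equation}

Choose $\pi$ at random and write $J=J_\pi$. For a fixed germ, $J$ has density $(l-1)(1-J)^{l-2}$ on $[0,1]$. Thus $\Prob(J\le2\delta)\le C\delta$ and $\Ee J^{-1/2}\le C$. As $J$ is a smooth nonnegative function of the tangent line, we have $|\nabla J|\le C|A|\sqrt J$, and also $|\nabla^2J|\le C|A|^2+C(r)\sqrt J$ on $\{\rho\ge r\}$. Let $\theta$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The derivatives of $\theta_\delta=\theta(J/\delta)$ are supported in $\{\delta\le J\le2\delta\}$, and on $\{\rho\ge r\}$ they satisfy
$$|\nabla\theta_\delta|\le C|A|\delta^{-1/2},\qquad|\nabla^2\theta_\delta|+|\nabla\theta_\delta||\nabla\log J|\le C|A|^2\delta^{-1}+C(r)\delta^{-1/2}.$$
Put $\phi_{r,\delta}=\phi_r\theta_\delta$. Using \eqref{phir} and $\int|A|^2d\mu<\infty$, we find
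\begin{gather}
\Ee\,\mu\{\phi_{r,\delta}<1\}\le C(r^2+\delta),\qquad\Ee\int|\nabla\phi_{r,\delta}|^2d\mu\le C,\label{e1}\\
\Ee\int\big(|\nabla^2\phi_{r,\delta}|+|\nabla\phi_{r,\delta}||\nabla\log J|\big)\,d\mu\le C+C(r)\sqrt\delta.\label{e2}
\end{gather}
The mixed terms in \eqref{e2} have mean at most $C\int|\nabla\phi_r||A|\,d\mu$, which is bounded by the Cauchy--Schwarz inequality.

Let $\chi\in C_c^\infty(B_{R_3})$ take values in $[0,1]$ and equal $1$ on $B_{R_2}$. Set $\phi=\chi(x)\phi_{r,\delta}$ and $Y=\G_{\operatorname{supp}\chi}\cap\{\rho\ge r,\ J\ge\delta\}$. Since $|\nabla\chi|\le C$ and $|\nabla^2\chi|\le C(1+|A|)$, the bound \eqref{e2} also holds for $\phi$. The metric $|dz|^2$ is $J$ times the induced metric, so
$$|D^2\phi|\,dm_\pi\le\big(|\nabla^2\phi|+C|\nabla\phi||\nabla\log J|\big)\,d\mu.$$

Finally put $\phi^{(i)}=\phi_{a^{-2i}r,\,2^i\delta}$ and $\psi=1-\frac1k\sum_{i=1}^k\phi^{(i)}$. We have $\phi^{(i)}=1$ wherever $\phi^{(i+1)}>0$. Hence $\psi=1$ on $\{\phi_{r,\delta}<1\}$, and at each point at most one of the gradients $\nabla\phi^{(i)}$ is nonzero. By \eqref{e1},
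$$\Ee\int(\psi^2+|\nabla\psi|^2)\,d\mu\le C\big(a^{-4k}r^2+2^k\delta+1/k\big).$$
Choose $k$ large, then $r$ small, then $\delta$ small. Markov's inequality provides $\pi$.
\end{proof}

\subsection{Construction of curves with boundary}

On a Riemann surface, $|du|^2$ will denote the conformally invariant Dirichlet measure of a map $u$. We shall twice use the following consequence of the Cauchy--Schwarz inequality. If $f_n,w_n:\Sigma_n\to\Cc^l$ are smooth and $\lambda_n\int|df_n|^2$ is bounded, then the condition
\begin{equation}\label{stable}
\lambda_n\int\big(|dw_n|^2+\min(1,|w_n|^2)\,|df_n|^2\big)\longrightarrow0
\end{equation}
implies that $\lambda_n(f_n+w_n)_*[\Sigma_n]-\lambda_n(f_n)_*[\Sigma_n]\to0$.

\begin{proposition}\label{model}
There exist compact smoothly bounded regions $\Sigma_n$ in open Riemann surfaces, maps $f_n$ to $\Cc^l$ holomorphic near $\Sigma_n$, Lipschitz functions $\psi_n:\Sigma_n\to[0,1]$ and numbers $\lambda_n>0$ such that:
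\begin{enumerate}
\item[(1)] $\lambda_n\big(b_1(\Sigma_n)+\int_{\Sigma_n}|df_n|^2\big)$ is bounded, where $b_1$ is the first Betti number, and $\lambda_n(f_n)_*[\Sigma_n]\to T$ in $B_{R_1}$;
\item[(2)] $\psi_n=1$ on $\partial\Sigma_n\cap f_n^{-1}(B_{R_1})$, and $\lambda_n\int_{\Sigma_n}\big(|d\psi_n|^2+\psi_n^2|df_n|^2\big)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\epsilon$ and the data of Lemma \ref{cut}. We cut the weave into columns and glue finitely many of them again. The use of rational weights for such a gluing is borrowed from the approximation of invariant measures of free groups, as in \cite{Bo}.

\medskip\noindent{\bf 1) Tiles.}
Choose $\eta>0$ so small that the germs of $Y$ extend to $\pi$-graphs of bounded slope over discs of radius $100\eta$, all contained in one compact subset of $B_{R_3}$. Divide the $z$-plane into closed squares $S$ of side $\eta$, and let $kS$ be the concentric square of side $k\eta$. A \emph{tile} above $S$ is a holomorphic map $g$ on the interior of $7S$ whose graph has a germ in $Y$ above some point of $3S$. The tiles above $S$ form a compact family $\F_S$, which is empty for all but finitely many $S$. Lemma \ref{box} gives it a measure $\sigma_S$. For a tile $g$, put
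$$\Phi_g(z)=\big(x(\xi),\phi(\xi),\psi(\xi)\big),$$
where $\xi$ is the germ of $\Gamma_g$ above $z$. These maps are uniformly bounded in $C^3(5S)$.

Two tiles above squares with a common side are \emph{adjacent} if they agree where both are defined. We use three facts.
\begin{itemize}
\item Adjacency in a given direction is a partial bijection, by the identity theorem. It preserves the measures $\sigma_S$, since both can be read from $m_\pi$ on the overlap.
\item If three of the four adjacencies hold between four tiles above a $2\times2$ block, so does the fourth, again by the identity theorem.
\item Call a tile above $S$ \emph{active} if $\phi$ does not vanish identically on its germs above $S$. By the definition of tiles, an active tile is the centre of a $3\times3$ block of adjacent tiles.
\end{itemize}

\noindent{\bf 2) Gluing.}
A \emph{column} is a maximal chain of vertically adjacent tiles; its length is bounded. A \emph{right seam} of a column is a maximal run of its tiles which have a right neighbour. Left seams are defined likewise. By the second fact, the right neighbours of a right seam form exactly a left seam of one column.

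Let $\gamma>0$ be small. Partition each $\F_S$ into finitely many Borel sets, called labels, on which $\Phi_g$ varies by less than $\gamma$ in $C^2(5S)$. The type of a column is the list of the labels of its tiles and of their left and right neighbours, missing neighbours being recorded. The type of a seam is the list of the pairs of labels facing each other along it. There are finitely many types, and the type of a column determines those of its seams.

Let $w_\iota$ be the measure of the set of columns of type $\iota$, computed on any of their tiles. By the first fact, for each type of seam, the sum of the $w_\iota$ over the types which have it on the right equals the sum over those which have it on the left. These are homogeneous linear equations with integer coefficients. So they have a solution $(\lambda n_\iota)$, where $\lambda>0$, the $n_\iota$ are nonnegative integers and $|\lambda n_\iota-w_\iota|\le\gamma w_\iota$.

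For each $\iota$ with $w_\iota>0$, choose one column of this type and take $n_\iota$ copies of the rectangle formed by its squares. Match right seams with left seams of the same type, and glue. We get a finite complex of squares with a map $z$ to $\Cc$. An active square is still the centre of a $3\times3$ block, because it lies, with its two vertical neighbours, in a single seam on each side. Let $X$ be the union, over the active squares, of the interiors of the squares $2S$ in these blocks. It is an open Riemann surface, on which $z$ is a bounded local coordinate.

On each square of the complex, consider the map $\Phi_g$ of its tile. On the block of an active tile $g$, this piecewise defined map differs from $\Phi_g$ by less than $\gamma$. Convolve it in the coordinate $z$ at scale $\gamma^{1/3}$. The result is a smooth map $\tilde\Phi=(\tilde f,\tilde\phi,\tilde\psi)$ on $X$. On each square it is $O(\gamma^{1/3})$-close in $C^2$ to the map of the tile, and $\tilde\phi$ has compact support in $X$.

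From now on, $o(1)$ refers to $\gamma\to0$ with $\epsilon$ fixed. The germs of the tiles above the interiors of their own squares are all distinct, and they cover almost all of $Y$. So, for every continuous function $H\ge0$ of the $2$-jet,
\begin{equation}\label{stat}
\lambda\int_XH(\tilde\Phi)\le\int H(x,\phi,\psi)\,dm_\pi+o(1),
\end{equation}
where $X$ carries the Lebesgue measure of $z$. If $H$, of any sign, vanishes whenever the value of $\phi$ is $0$, then inactive tiles do not contribute and \eqref{stat} is an equality.

\medskip\noindent{\bf 3) Control of the topology.}
Let $t$ be a regular value of $\tilde\phi$ in $(1/3,2/3)$. Put $\Sigma=\{\tilde\phi\ge t\}$, and let $k$ be the curvature of $\partial\Sigma$ in the flat metric. For each component of $\Sigma$, the integral $\frac1{2\pi}\int|k|$ is at least $1$ by Fenchel's theorem, and at least minus the Euler characteristic by Gauss--Bonnet. So $b_1(\Sigma)\le\frac1\pi\int_{\partial\Sigma}|k|$. By the coarea formula, the integral of $\int_{\partial\Sigma}|k|$ in $t$ is at most $\int_X|D^2\tilde\phi|$. By \eqref{stat} and Lemma \ref{cut}, we can choose $t$ so that
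$$\lambda\,b_1(\Sigma)\le C_1+o(1).$$
We also have $\lambda\int_X|d\tilde f|^2\le C+o(1)$, with $C$ independent of $\epsilon$.

Let $\alpha$ be a test form in $B_{R_1}$ with $|\alpha|\le1$. Note that $|\mathbf 1_\Sigma-\tilde\phi|\le3\tilde\phi(1-\tilde\phi)$, and that $\mu(\G_{B_{R_2}}\cap\{\phi<1\})\le\epsilon$. The equality case of \eqref{stat} therefore gives
$$\Big|\lambda\int_\Sigma\tilde f^*\alpha-\langle T,\alpha\rangle\Big|\le4\epsilon+o(1).$$

\noindent{\bf 4) Correction to a holomorphic map.}
By \eqref{stat}, $\lambda\int_X|\tilde f_{\bar z}|^2=o(1)$. For $u\in C_c^\infty(X)$ we have $\int|u_z|^2=\int|u_{\bar z}|^2$ and $\int|u|^2=-\int z\,\partial_z|u|^2$, whence $\int|u|^2\le C\int|u_z|^2$. By duality there is a smooth $w$ on $X$ with $w_{\bar z}=\tilde f_{\bar z}$ and $\lambda\int_X|w|^2=o(1)$. The first identity, applied to $u=\tilde\phi w$, gives $\lambda\int_\Sigma|dw|^2=o(1)$. The map $f=\tilde f-w$ is holomorphic. As $D\tilde f$ is bounded, \eqref{stable} shows that the estimates of step 3 also hold for $f$.

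Put $\psi^*=\min\big(1,\ 2\tilde\psi+2|w|/(R_2-R_1)\big)$. Let $p\in\partial\Sigma$ satisfy $|f(p)|<R_1$. If $|w(p)|<(R_2-R_1)/2$ and $\gamma$ is small, then the corresponding germ of the tile is based in $B_{R_2}$ and has $\phi<1$. It thus has $\psi=1$, and $\tilde\psi(p)\ge1/2$. So $\psi^*(p)=1$ in all cases. By \eqref{stat} and Lemma \ref{cut},
$$\lambda\int_\Sigma\big(|d\psi^*|^2+\psi^{*2}|df|^2\big)\le C\epsilon+o(1).$$
It remains to let $\epsilon$ tend to $0$, and $\gamma$ tend to $0$ fast enough.
\end{proof}

\subsection{Pushing the boundary out of the ball}

We now make the curves of Proposition \ref{model} proper. As in \cite{FG}, we add holomorphic terms which are small on most of the surface and which move the boundary in complex tangential directions. The choice of direction must have singularities. We place them at random so that they cost little energy, a device taken from \cite{HL}.

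We drop the index $n$, and call a quantity \emph{negligible} if its product with $\lambda_n$ tends to $0$. Fix $R<R'<R''<R_1$, and unit linear forms $\ell_1,\dots,\ell_N$ such that $\{\max|\ell_j|\le R''\}\subset B_{R_1}$. Fix unit vectors $v_j\in\ker\ell_j$, and a unit vector $v_0$ which is a complex multiple of none of them.

\subsubsection{The boundary data}

Choose $t_0\in(1/2,3/4)$ and $t_1,\dots,t_N\in(R',R'')$ independently and uniformly. Put
$$\Sigma'=\{p\in\operatorname{int}\Sigma:\ |\ell_j(f(p))|<t_j\text{ for }1\le j\le N\}.$$
If a cycle of $\Sigma'$ bounds in $\Sigma$, then by the maximum principle it bounds in $\Sigma'$. So $H_1(\Sigma',\Rr)$ injects into $H_1(\Sigma,\Rr)$.

On $\Sigma$, set $y_0=|t_0-\psi|$ and $y_j=\big|t_j-|\ell_j(f)|\big|$. Let $y_*$ be the minimum of $1/4$ and of the third smallest of $y_0,\dots,y_N$. Almost surely $y_*>0$ everywhere, since a Lipschitz image of $\Sigma$ in $\Rr^3$ has measure zero. Let $\vartheta$ be Lipschitz with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
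$$\beta_0=\vartheta\Big(\frac{2(t_0-\psi)_+}{y_*}\Big),\qquad\beta_j=\vartheta\Big(\frac{\max(y_0,y_j)}{y_*}\Big)\quad(1\le j\le N).$$
No three of the $y_j$ are smaller than $y_*$. Hence at each point at most one of $\beta_1,\dots,\beta_N$ is nonzero. Moreover, each point of $\partial\Sigma'$ satisfies one of the following:
\begin{enumerate}
\item[(A)] one of $\beta_0,\dots,\beta_N$ equals $1$;
\item[(B)] for some $k\ge1$ we have $|\ell_k(f)|=t_k$, and $\beta_j=0$ for all $j\ne k$, including $j=0$.
\end{enumerate}
Indeed, if $\psi\ge t_0$ then $\beta_0=1$. If $\psi<t_0$, the point is not on $\partial\Sigma$, so $y_k=0$ for some $k\ge1$. Then $\beta_k=1$ if $y_0\le y_*/2$. If $y_0>y_*/2$, then $\beta_0=0$; and $\beta_j>0$ for another $j\ne k$ would make $y_0,y_j,y_k$ all smaller than $y_*$.

All the $\beta_j$ vanish where $\psi\le1/4$, and $|d\beta_j|^2\le Cy_*^{-2}(|d\psi|^2+|df|^2)$. At a given point, $\Prob(y_*<u)\le Cu^3$ by independence, so $\Ee\,y_*^{-2}\le C$. By Proposition \ref{model}(2), we can fix the $t_j$ so that
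\begin{equation}\label{beta}
\int_\Sigma\big(|d\beta_j|^2+\beta_j^2|df|^2\big)\quad\text{is negligible for }0\le j\le N.
\end{equation}
We may also assume that $t_1,\dots,t_N$ are regular values. Then $\Sigma'$ is a finite intersection of smoothly bounded open sets, so it is regular for the Dirichlet problem.

\subsubsection{The proper curves}

Let $u_j$ be the harmonic function on $\Sigma'$ with boundary values $\beta_j$. Then $0\le u_j\le1$ and $\int|du_j|^2\le\int|d\beta_j|^2$. For $u\in H^1_0(\Sigma')$, since $|f|\le1$ on $\Sigma'$,
$$2\int u^2|df|^2=\int u^2\Delta|f|^2\le4\Big(\int u^2|df|^2\Big)^{1/2}\Big(\int|du|^2\Big)^{1/2}.$$
Apply this to $u=u_j-\beta_j$. With \eqref{beta}, it shows that $\int_{\Sigma'}(|du_j|^2+u_j^2|df|^2)$ is negligible.

Let $\Lambda$ be large. On an open Riemann surface, the periods of a holomorphic $1$-form can be prescribed arbitrarily (Behnke and Stein \cite{BeSt}). Taking purely imaginary periods, we see that every class of the finite-dimensional space $H^1(\Sigma',\Rr)$ is that of the conjugate differential of a function harmonic near $\Sigma$. So there are harmonic functions $e_j$, as small as we like in $C^1(\Sigma)$, such that the conjugate periods of $\Lambda(2u_j-1)+e_j$ lie in $2\pi\mathbb Q$. We take $|e_j|\le1/2$ and $\int|de_j|^2$ negligible. On an unramified covering $\Sigma''\to\Sigma'$ of some finite degree $q$, there are then holomorphic functions $h_j$ with
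$$|h_j|=\exp\big(\Lambda(2u_j-1)+e_j\big).$$
Put $\lambda'=\lambda/q$. As $b_1(\Sigma'')\le q\,b_1(\Sigma')\le q\,b_1(\Sigma)$, the numbers $\lambda'b_1(\Sigma'')$ are bounded. Define on $\Sigma''$
$$F=f+\sum_{j=0}^Nh_jv_j.$$

Near a boundary point of type (B), $|\ell_k(F)|\ge R'-Ce^{-\Lambda}$, because $\ell_k(v_k)=0$. Near a boundary point of type (A), all the $h_j$ are $O(e^{-\Lambda})$, except perhaps $h_0$ and one other $h_k$, and one of these two has modulus at least $e^\Lambda/2$. As $v_0$ and $v_k$ are independent, $|F|\ge ce^\Lambda-C$ there. Hence, for $R^*=(R+R')/2$ and $\Lambda$ large, the set $F^{-1}(\overline{B_{R^*}})$ is compact in $\Sigma''$.

For fixed $\Lambda$, we have $\lambda'\int_{\Sigma''}|dh_j|^2\to0$. Moreover $\min(1,|h_j|^2)\le3e^{-\Lambda}+16u_j^2$, as one sees by distinguishing the cases $u_j\le1/4$ and $u_j>1/4$. Let $\Lambda=\Lambda_n$ tend to infinity slowly enough. Then \eqref{stable} applies to $F-f$. So $\lambda'\int|dF|^2$ is bounded and $\lambda'F_*[\Sigma'']\to T$ in $B_{R^*}$.

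Finally we use general position on the Stein manifold $\Sigma''$. Near the compact set above, $F$ can be approximated as closely as we wish by an injective holomorphic immersion if $l\ge3$, and by an immersion with only ordinary double points if $l=2$. The part of its image which lies in $B_R$ is an analytic curve $M_n$ of genus at most $b_1(\Sigma'')$. Then $\lambda'_n[M_n]\to T|_{B_R}$, and $\lambda_n'(\Area(M_n)+\Genus(M_n))$ is bounded. Theorem \ref{conv} is proved. \qed

\section{Optimality}\label{examples}

\subsection{The exponent}

Let $\alpha>1$ be irrational, and let $p/q\to\alpha$ be reduced fractions. The curve $M=\{x_2^q=x_1^p\}\subset\Cc^2$ is parametrized by $(\zeta^q,\zeta^p)$, so $\kappa_M$ has mass $p-1$. Theorem \ref{crit} thus applies to
$$T=\lim\frac1q[M]=dd^c\max(\log|x_2|,\alpha\log|x_1|).$$
Let $Q$ be a coordinate cube of side $r$ centred at $0$. An analytic curve of $Q$ contained in the support $\{|x_2|=|x_1|^\alpha\}$ is tangent to its Levi foliation. So it is invariant under $(x_1,x_2)\mapsto(e^{-t}x_1,e^{-\alpha t}x_2)$ for $t\ge0$, and it passes through $0$. A Puiseux parametrization would then make $\alpha$ rational. Hence no such curve exists and $T_Q=0$, while $\|T\|(Q)\ge cr^2$ because $T$ has Lelong number $1$ at $0$.

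Taking products with $\Cc^{s-1}$ gives about $r^{2-2s}$ such cubes in the unit ball, each of mass at least $cr^{2s}$. So the exponent $2$ cannot be improved for any $s<l$.

\subsection{The two conditions of finite type}

Let $T=\sum a_j[M_j]$ be a countable sum of curves. Then $\sum a_j\mu_{M_j}$ is the only weave with current $T$. Indeed, by Lemma \ref{box}, almost every graph of such a weave meets some $M_j$ in positive area, and so lies in it. Outside a countable set there is only one such germ at each point, so the weave is determined by $\|T\|$. By Theorem \ref{conv}, $T$ satisfies (i) exactly when this weave satisfies \eqref{type}.

Let $M\subset\Cc^2$ be the preimage of a smooth curve of genus at least $2$ in the torus $\Cc^2/\mathbb Z[i]^2$. In a fixed ball and for large $j$, the curve $2^{-j}M$ has area of order $4^j$, total curvature of order $16^j$, and size at least $c2^{-j}$. The weave of $T=\sum16^{-j}[2^{-j}M]$ therefore satisfies the second condition of \eqref{type} but not the first. This current is strongly approximable, yet it is not a limit of curves whose genus is controlled by the area.

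Now let $P_j$ be a polynomial with $4^j$ zeros, all simple and in $\{|x_1|<1/2\}$, and let $M_j=\{x_2^2=\epsilon_j^2P_j(x_1)^3\}\cap B$. For $\epsilon_j$ small, $\Area(M_j)\le7$ and $\int_{M_j}|A|^2\le1$, since the second derivative of $P_j^{3/2}$ is square integrable on the unit disc. For small $r$, each cusp contributes at least $cr^2$ to the area of $\{\rho<r\}$. The weave of $T=\sum2^{-j}[M_j]$ therefore satisfies the first condition of \eqref{type} but not the second. The curves $M_j$ also show that the singular part of $\kappa_M$ cannot be omitted from Theorem \ref{main}.

\begin{thebibliography}{00}

\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \textit{Polynomial diffeomorphisms of $\Cc^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math., {\bf 112} (1993), 77--125.
\bibitem{BeSt} H. Behnke and K. Stein, \textit{Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen}, Math. Ann., {\bf 120} (1949), 430--461.
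\bibitem{BS} I. Benjamini and O. Schramm, \textit{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab., {\bf 6} (2001), no. 23.
\bibitem{Bi} E. Bishop, \textit{Conditions for the analyticity of certain sets}, Michigan Math. J., {\bf 11} (1964), 289--304.
\bibitem{Bo} L. Bowen, \textit{Periodicity and circle packings of the hyperbolic plane}, Geom. Dedicata, {\bf 102} (2003), 213--236.
\bibitem{CS} H. I. Choi and R. Schoen, \textit{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math., {\bf 81} (1985), 387--394.
\bibitem{dT1} H. de Th\'elin, \textit{Sur la laminarit\'e de certains courants}, Ann. Sci. \'Ecole Norm. Sup., {\bf 37} (2004), 304--311.
\bibitem{dT2} H. de Th\'elin, \textit{Un crit\`ere de laminarit\'e locale en dimension quelconque}, arXiv:math/0512028.
\bibitem{DDG} J. Diller, R. Dujardin and V. Guedj, \textit{Dynamics of meromorphic maps with small topological degree III: geometric currents and ergodic theory}, arXiv:0806.0146.
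\bibitem{Di} T.-C. Dinh, \textit{Suites d'applications m\'eromorphes multivalu\'ees et courants laminaires}, J. Geom. Anal., {\bf 15} (2005), 207--227.
\bibitem{Du1} R. Dujardin, \textit{Laminar currents in $\Pp^2$}, Math. Ann., {\bf 325} (2003), 745--765.
\bibitem{Du2} R. Dujardin, \textit{Sur l'intersection des courants laminaires}, Publ. Mat., {\bf 48} (2004), 107--125.
\bibitem{Du3} R. Dujardin, \textit{Structure properties of laminar currents on $\Pp^2$}, arXiv:math/0403292.
\bibitem{Du4} R. Dujardin, \textit{Fatou directions along the Julia set for endomorphisms of $\mathbb{CP}^k$}, J. Math. Pures Appl., {\bf 98} (2012), 591--615.
\bibitem{Du5} R. Dujardin, \textit{Geometric methods in holomorphic dynamics}, arXiv:2109.04185.
\bibitem{Fi} F. Fiala, \textit{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv., {\bf 13} (1941), 293--346.
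\bibitem{FG} F. Forstneri\v c and J. Globevnik, \textit{Discs in pseudoconvex domains}, Comment. Math. Helv., {\bf 67} (1992), 129--145.
\bibitem{HL} R. Hardt and F.-H. Lin, \textit{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math., {\bf 40} (1987), 555--588.
\bibitem{Il} T. Ilmanen, \textit{Singularities of mean curvature flow of surfaces}, preprint (1995).
\bibitem{SW} N. Sibony and P. M. Wong, \textit{Some results on global analytic sets}, S\'eminaire Lelong--Skoda, Lecture Notes in Math., {\bf 822} (1980), 221--237.

\end{thebibliography}

\end{document}
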